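\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathfrak{T}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ins}{\mathbin{\widehat{\diamond}}}
\newcommand{\insn}{\mathbin{\widehat{\diamond}'}}
\newcommand{\Dnr}{\Delta^-_{\textnormal{non-root}}}
\newcommand{\Dexnr}{\Delta^-_{\textnormal{ex-non-root}}}

\title{A Short Proof of Cointeraction for\\ Planar Regularity Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

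\begin{document}
\maketitle

\begin{abstract}
Planar regularity structures, introduced by Rahm, carry one coaction for
recentering and one for renormalisation. We give a short proof that the two
cointeract, with and without extended decorations. Both coactions are dual to
the insertion of a tree into a vertex, and on generating series an insertion
acts as a translation. The cointeraction then comes down to the associativity
of vector addition.
\end{abstract}

\section{Introduction}

A regularity structure \cite{Hairer} describes the solution of a singular SPDE
by local expansions indexed by decorated rooted trees. Two operations act on
these expansions. Recentering moves the base point, and is encoded by a coaction
$\Delta^+$ that cuts off branches. Renormalisation removes divergences, and is
encoded by a coaction $\Delta^-$ that contracts subtrees of negative regularity.
Their compatibility is expressed by the \emph{cointeraction property}
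\begin{align*}
(\Id\otimes\Delta^+)\Delta^-=m^{1,3}(\Dnr\otimes\Delta^-)\Delta^+,
\end{align*}
where $m^{1,3}(a\otimes b\otimes c\otimes d)=ac\otimes b\otimes d$. Rahm
\cite{Rahm} constructed both coactions on planar trees, with a view to equations
taking values in a homogeneous space. The concluding result of that paper is the
cointeraction property in two forms: for the untruncated coaction $\Delta^+_0$,
and for the truncated coaction on trees with extended decorations. We reprove
both, as Theorems \ref{thm:main} and \ref{thm:ex}.

For undecorated non-planar trees, cointeraction goes back to Calaque,
Ebrahimi-Fard and Manchon \cite{CEM}. Foissy \cite{FoissyOperads} derived it from
operadic composition, which in this case is the insertion of rooted trees of
Chapoton and Livernet \cite{CL}. The operadic method was carried over to
undeformed planar trees in \cite{RahmLB}. In regularity structures the
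additional difficulty is the Taylor deformation of the decorations. Bruned,
Hairer and Zambotti \cite{BHZ} proved the non-planar identity using
Chu--Vandermonde summations, and introduced the extended decorations; see also
\cite{BH}. Bruned and Manchon \cite{BM} obtained the dual products by deforming
pre-Lie products, and expressed insertion through the recentering product. The
planar argument in \cite{Rahm} starts from the undecorated cointeraction. It then
compares coefficients according to whether a contracted subtree lies above, below
or next to a cut.

We read the formula of Bruned and Manchon in the opposite direction: the
recentering product is insertion at the root. As in the operadic method, it then
suffices to know that insertion is associative. The new step is the proof of this
associativity. Summing over all decorations gives each vertex a position, and
inserting a tree at a vertex translates it by the position of that vertex. All
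that remains of the deformation is a scalar exponential. This use of generating
series is related to Foissy's observation \cite{FoissySPDE} that the deformation
of grafting is the exponential of a simpler operator. Our proof does not assume
the undecorated cointeraction, the post-Lie or pre-Lie identities, or any result
of \cite{Rahm}, and it evaluates no sum of products of binomial coefficients.

We use the coactions as they are defined in \cite{Rahm}, namely by duality. The
explicit expansions displayed there carry the reciprocals of the structure
constants. These are not the dual coefficients, and with them the identity would
fail; see Remark \ref{rem:weights}.

\smallskip

Section \ref{sec:prelim} recalls the definitions. Section \ref{sec:insertion}
proves that insertion is associative, and Section \ref{sec:cointeraction} deduces
the two theorems. Section \ref{sec:models} records the consequences for models.

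\section{Preliminaries}\label{sec:prelim}

We recall the trees, actions and coactions of \cite[Section 4]{Rahm}, in a
notation where both actions come from one formula. Vector spaces are real, and
multi-index notation is used throughout.

\subsection{Decorated planar trees}

Fix $d\geq0$ and two disjoint sets of edge types, the \emph{kernels} and the
\emph{noises}. Each type $t$ has a regularity $|t|\in\mathbb{R}$. A \emph{shape}
is a planar rooted tree $T$ with a type $t_e$ on every edge, such that noise edges
end in leaves and no vertex has two outgoing noise edges. We write $N(T)$ for the
set of vertices with no incoming noise edge, and $E_v$ for the ordered set of
edges going out of $v$. A vertex is \emph{free} if no noise edge is adjacent to it.

A \emph{tree} $\tau=(T,n,a)$ is a shape with decorations $n_v\in\N^d$ on the
vertices and $a_e\in\N^d$ on the edges. Its regularity is
\begin{align*}
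|\tau|=\sum_v|n_v|+\sum_e\big(|t_e|-|a_e|\big).
\end{align*}
Let $\T$ be the span of all trees, $\T^-$ the span of those with $|\tau|<0$, and
$\U$ the span of those with a free root. We write $X^n$ for the single vertex
decorated by $n$, and $\bullet=X^0$. Vertices and edges keep their names under all
operations below, and different trees in one expression have disjoint sets of
names.

\subsection{Insertion and the two actions}

Let $v$ be a free vertex of a shape $T$, let $S$ be another shape, and let
$f:E_v\to N(S)$ be any map. The shape $T\circ_v^fS$ is obtained by putting the root
of $S$ in the place of $v$ and letting each $e\in E_v$ start from $f(e)$. The moved
edges keep their relative order and lie to the left of the edges of $S$. The free
vertices of $T\circ_v^fS$ are those of $S$, together with those of $T$ other than
$v$.

\begin{definition}
For trees $\tau$ and $\sigma$ of shapes $T$ and $S$, the \emph{deformed insertion}
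of $\sigma$ at $v$ is
\begin{align}\label{eq:insertion}
\tau\circ_v\sigma=\sum_{f,\delta,\ell}\;
n_v!\prod_{w\in N(S)}\frac{n_w!}{\delta_w!\,(n_w-L_w)!}
\prod_{e\in E_v}\frac{1}{\ell_e!}\;\big(T\circ_v^fS,n',a'\big).
\end{align}
Here $\delta:N(S)\to\N^d$ satisfies $\sum_w\delta_w=n_v$, and $\ell:E_v\to\N^d$
satisfies $\ell_e\leq a_e$ and $L_w:=\sum_{f(e)=w}\ell_e\leq n_w$. The new
decorations are $n'_w=n_w-L_w+\delta_w$ for $w\in N(S)$ and $a'_e=a_e-\ell_e$ for
$e\in E_v$. All other decorations are unchanged.
\end{definition}

In words, the branches at $v$ are left-grafted onto $\sigma$ with the Taylor
deformation, after which $n_v$ is distributed over $N(S)$, both with multinomial
weights. Every term has regularity $|\tau|+|\sigma|$.

The closed formula that defines the recentering action in
\cite[Section 4.1]{Rahm} does exactly this with the root branches and the root
decoration of its left argument. Hence, for a tree $u\in\U$ with root $r$,
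\begin{align}\label{eq:plus}
u\ast_+\tau=u\circ_r\tau .
\end{align}
The renormalisation action of a tree $\sigma\in\T^-$, and its version that avoids
the root, are
\begin{align*}
\sigma\ins\tau=\sum_{v\text{ free}}\tau\circ_v\sigma,\qquad
\sigma\insn\tau=\sum_{v\text{ free, not the root}}\tau\circ_v\sigma .
\end{align*}
They extend to $\omega$ in the symmetric algebra $S(\T^-)$ by the Guin--Oudom
recursion \cite{OG}:
\begin{align}\label{eq:GO}
1\ins\tau=\tau,\qquad
(\sigma\omega)\ins\tau=\sigma\ins(\omega\ins\tau)-(\sigma\ins\omega)\ins\tau ,
\end{align}
where $\sigma$ acts on $\omega$ as a derivation. The recursion for $\insn$ is the
same, with the inner product $\sigma\ins\omega$ left unprimed.

\subsection{The coactions}

Take any pairing on $\T$ for which distinct trees are orthogonal and
$\langle\tau,\tau\rangle\neq0$. Extend it to $S(\T^-)$ in the usual way, by summing
over all matchings of the factors. Then
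\begin{align}\label{eq:deshuffle}
\langle\omega,\alpha\beta\rangle
=\langle\omega_{(1)},\alpha\rangle\langle\omega_{(2)},\beta\rangle ,
\end{align}
where $\omega_{(1)}\otimes\omega_{(2)}$ is the deshuffle coproduct, the sum over all
ways to split the factors of $\omega$ into two groups. The coactions are defined by
\begin{align*}
\langle u\otimes\tau,\Delta^+_0x\rangle&=\langle u\ast_+\tau,x\rangle,\\
\langle\omega\otimes\tau,\Delta^-x\rangle&=\langle\omega\ins\tau,x\rangle,\\
\langle\omega\otimes\tau,\Dnr x\rangle&=\langle\omega\insn\tau,x\rangle,
\end{align*}
for $u\in\U$, $\omega\in S(\T^-)$ and $\tau,x\in\T$. In general $\Delta^+_0x$ is an
infinite sum. We therefore work with formal sums of basis tensors. These form the
full dual space, on which transposed maps can always be composed.

\section{Associativity of insertion}\label{sec:insertion}

We first rewrite \eqref{eq:insertion} using generating series. Attach a $d$-tuple
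$z_v$ of commuting indeterminates to each vertex, and a $d$-tuple $q_e$ to each
edge. For a shape $T$, put
\begin{align*}
T(z)=\sum_{n,a}\;\prod_v\frac{z_v^{n_v}}{n_v!}\prod_eq_e^{a_e}\;(T,n,a).
\end{align*}
We call $z_v$ the \emph{position} of $v$. The $q_e$ never change, so they are left
out of the notation. We extend $\circ_v$ bilinearly to formal power series.

\begin{lemma}\label{lem:translation}
For a free vertex $v$ of $T$,
\begin{align*}
T(z)\circ_vS(z)=\sum_{f:E_v\to N(S)}
\exp\Big(\sum_{e\in E_v}q_e\cdot z_{f(e)}\Big)\;\big(T\circ_v^fS\big)(z'),
\end{align*}
where $z'_w=z_w+z_v$ for $w\in N(S)$, and $z'_w=z_w$ for every other vertex.
\end{lemma}

\begin{proof}
Fix $f$. In \eqref{eq:insertion}, write $n_w=k_w+L_w$ and $a_e=a'_e+\ell_e$, so that
$k,\delta,a',\ell$ range over all multi-indices independently. The factorials $n_v!$
and $n_w!$ cancel against those in the series. Apart from the factors belonging to
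unchanged decorations, the weight of a term is
\begin{align*}
\prod_{w\in N(S)}\frac{z_w^{k_w}}{k_w!}\,\frac{z_v^{\delta_w}}{\delta_w!}\;
\prod_{e\in E_v}q_e^{a'_e}\,\frac{q_e^{\ell_e}z_{f(e)}^{\ell_e}}{\ell_e!}.
\end{align*}
The corresponding tree has decorations $n'_w=k_w+\delta_w$ and $a'_e$, and does not
depend on $\ell$. The sum over $\ell$ is the exponential, and the sum over
$k_w+\delta_w=n'_w$ is $(z_w+z_v)^{n'_w}/n'_w!$.
\end{proof}

Being an identity of formal series, the lemma remains true when the positions are
replaced by sums of indeterminates. It can therefore be iterated.

\begin{proposition}\label{prop:assoc}
Let $\tau,\sigma,\rho$ be trees and let $v$ be a free vertex of $\tau$. Then
\begin{align}
(\tau\circ_v\sigma)\circ_w\rho&=(\tau\circ_w\rho)\circ_v\sigma
&&\text{for $w\neq v$ free in $\tau$},\label{eq:parallel}\\
(\tau\circ_v\sigma)\circ_w\rho&=\tau\circ_v(\sigma\circ_w\rho)
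&&\text{for $w$ free in $\sigma$}.\label{eq:nested}
\end{align}
\end{proposition}

\begin{proof}
By comparing coefficients, it suffices to treat the series $T(z),S(z),R(z)$ of the
three shapes. Apply Lemma \ref{lem:translation} twice on each side.

In \eqref{eq:parallel}, inserting at one of $v,w$ changes neither the position nor
the ordered set of outgoing edges of the other. Both sides are therefore the same
sum over pairs of maps $E_v\to N(S)$ and $E_w\to N(R)$.

In \eqref{eq:nested}, let $E_w$ denote the edges going out of $w$ in $S$. A term on
either side is determined by the vertex $h(e)$ from which each $e\in E_v\cup E_w$
finally starts. Every map $h$ with
\begin{align*}
h(E_w)\subset N(R),\qquad h(E_v)\subset(N(S)\setminus\{w\})\cup N(R)
\end{align*}
occurs exactly once on each side. On the left, an edge of $E_v$ reaches $N(R)$ by
being moved to $w$ first. We compare the two terms given by the same $h$.
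\begin{itemize}
\item \emph{Shapes.} At every vertex, the outgoing edges from left to right are
those of $T$, then those of $S$, then those of $R$, each group in its original
order.
\item \emph{Positions.} A vertex $y\in N(R)$ has position $z_y+(z_w+z_v)$ on the left
and $(z_y+z_w)+z_v$ on the right. On both sides, the vertices of
$N(S)\setminus\{w\}$ are translated by $z_v$ and the remaining vertices stay fixed.
\item \emph{Exponents.} An edge $e\in E_v$ with $h(e)\in N(R)$ contributes
$q_e\cdot z_w+q_e\cdot z_{h(e)}$ on the left and $q_e\cdot(z_{h(e)}+z_w)$ on the
right. Every other moved edge contributes $q_e\cdot z_{h(e)}$ on both sides.
\end{itemize}
Hence the two terms are equal.
\end{proof}

\begin{remark}
When $v$ and $w$ are the roots, \eqref{eq:nested} says that $\ast_+$ is an
associative product on $\U$, with unit $\bullet$, acting on $\T$. This also shows
that \eqref{eq:plus} agrees with the post-Lie construction of $\ast_+$ in
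\cite{BK,Rahm}. Indeed, call $x$ a generator if it is an $X^i$ with $|i|=1$, or a
tree in $\U$ with one root branch and root decoration $0$. Give $u\in\U$ the length
$|n_r|+\#E_r$. If $u\neq\bullet$, remove a unit from $n_r$, or remove the leftmost
branch when $n_r=0$. This gives a generator $x$ and a shorter tree $u'$ with
$x\ast_+u'=u+(\text{shorter trees})$. By induction on the length, an associative
product with unit $\bullet$ is determined by these left multiplications. The
Grossman--Larson product of a post-Lie algebra is associative \cite{ELM}, and for a
generator as left argument it is \eqref{eq:plus} by definition.
\end{remark}

\section{Cointeraction}\label{sec:cointeraction}

We begin by solving the recursion \eqref{eq:GO}. Iterated insertions are bracketed
from the left.

\begin{lemma}\label{lem:simultaneous}
For trees $\sigma_1,\dots,\sigma_k\in\T^-$ and $\tau\in\T$,
\begin{align}\label{eq:simultaneous}
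\sigma_1\cdots\sigma_k\ins\tau
=\sum_{v_1,\dots,v_k}\tau\circ_{v_1}\sigma_1\circ_{v_2}\cdots\circ_{v_k}\sigma_k ,
\end{align}
where $v_1,\dots,v_k$ run over distinct free vertices of $\tau$. The same holds for
$\insn$, with the root of $\tau$ excluded.
\end{lemma}

\begin{proof}
By \eqref{eq:parallel}, the insertions in a term can be made in any order. Assume the
formula for $k$ factors and put $\omega=\sigma_1\cdots\sigma_k$. In
$\sigma\ins(\omega\ins\tau)$, the tree $\sigma$ is inserted either at an unused free
vertex of $\tau$, or at a free vertex $w$ of some $\sigma_j$. In the second case,
insert $\sigma_j$ last among the $k$ factors. By \eqref{eq:nested}, the effect is to
replace $\sigma_j$ by $\sigma_j\circ_w\sigma$, so these terms add up to
$(\sigma\ins\omega)\ins\tau$. By \eqref{eq:GO}, the terms of the first kind add up to
$(\sigma\omega)\ins\tau$. The argument for $\insn$ is identical.
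\end{proof}

Reading \eqref{eq:insertion}, \eqref{eq:plus} and \eqref{eq:simultaneous} backwards
gives the combinatorial picture of \cite{Rahm}. The coaction $\Delta_0^+$ makes a left
admissible cut and joins the cut branches at a new root. The coaction $\Delta^-$
contracts disjoint subtrees $\sigma_j$ to the vertices $v_j$, and $\Dnr$ keeps the
terms in which no $\sigma_j$ contains the root.

\begin{theorem}\label{thm:main}
On $\T$ we have
\begin{align}\label{eq:cointeraction}
(\Id\otimes\Delta^+_0)\Delta^-=m^{1,3}(\Dnr\otimes\Delta^-)\Delta^+_0 .
\end{align}
\end{theorem}

The proof shows that this is the transpose of the identity
\begin{align}\label{eq:dual}
\omega\ins(u\ast_+\tau)=(\omega_{(1)}\insn u)\ast_+(\omega_{(2)}\ins\tau),
\end{align}
for $\omega\in S(\T^-)$, $u\in\U$ and $\tau\in\T$. We first look at a small case.

\begin{example}\label{ex:small}
Let $d=1$. Write $I_a(\tau)$ for a kernel branch with edge decoration $a$, put
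$I_a=I_a(\bullet)$, and let $\Xi$ be a noise branch of regularity less than $-1$. The
tree with root decoration $n$ and branches $b_1,\dots,b_k$ is written
$X^nb_1\cdots b_k$. Take $\omega=X\Xi$, $u=I_1$ and $\tau=X$. Then
$u\ast_+\tau=XI_1+I_0$, and the left side of \eqref{eq:dual} is
\begin{align*}
\big(X^2I_1\Xi+XI_0\Xi+XI_1(X\Xi)\big)+\big(XI_0\Xi+I_0(X\Xi)\big).
\end{align*}
The right side is
\begin{align*}
I_1\ast_+X^2\Xi+I_1(X\Xi)\ast_+X
=\big(X^2I_1\Xi+2XI_0\Xi\big)+\big(XI_1(X\Xi)+I_0(X\Xi)\big).
\end{align*}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega=\sigma_1\cdots\sigma_k$ and let $r$ be the root of $u$. Expand
$\omega\ins(u\circ_r\tau)$ by Lemma \ref{lem:simultaneous}. Each $v_j$ is either a free
vertex of $u$ other than $r$, or a free vertex of $\tau$. By Proposition
\ref{prop:assoc},
\begin{align*}
(u\circ_r\tau)\circ_{v_j}\sigma_j=
\begin{cases}
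(u\circ_{v_j}\sigma_j)\circ_r\tau&\text{if $v_j$ lies in $u$},\\
u\circ_r(\tau\circ_{v_j}\sigma_j)&\text{if $v_j$ lies in $\tau$}.
\end{cases}
\end{align*}
Apply this $k$ times, and group the terms by the set $J$ of indices for which $v_j$
lies in $u$. By Lemma \ref{lem:simultaneous} again, the result is
\begin{align*}
\sum_{J\subset\{1,\dots,k\}}\Big(\Big(\prod_{j\in J}\sigma_j\Big)\insn u\Big)
\ast_+\Big(\Big(\prod_{j\notin J}\sigma_j\Big)\ins\tau\Big),
\end{align*}
which proves \eqref{eq:dual}. Now evaluate \eqref{eq:cointeraction} at $x\in\T$ and pair
with $\omega\otimes u\otimes\tau$. The left side gives
$\langle\omega\ins(u\ast_+\tau),x\rangle$. By \eqref{eq:deshuffle}, the right side gives
$\langle(\omega_{(1)}\insn u)\ast_+(\omega_{(2)}\ins\tau),x\rangle$. These are equal by
\eqref{eq:dual}.
\end{proof}

\begin{remark}\label{rem:weights}
The theorem holds for every choice of the numbers $\langle\tau,\tau\rangle$. For
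$\langle\tau,\tau\rangle=\prod_vn_v!$, transposing \eqref{eq:insertion} gives the weights
$\prod_w\binom{n'_w}{\delta_w}\prod_e1/\ell_e!$ familiar from \cite{BHZ}. For
$\langle\tau,\tau\rangle=1$, it gives the multinomial coefficients of
\eqref{eq:insertion} themselves. They cannot be replaced by their reciprocals, as is done
in the expansions displayed in \cite{Rahm}. Take $x=XI_0\Xi$ in Example \ref{ex:small}.
With reciprocal weights, the coefficient of $X\Xi\otimes I_1\otimes X$ would be $1+1$ on
the left of \eqref{eq:cointeraction} and $1/2$ on the right.
\end{remark}

We turn to the truncated coaction. Following \cite{BHZ,Rahm}, let $\T_{ex}$ be spanned by
trees whose vertices also carry \emph{extended decorations} $o_v\in\mathbb{R}$, which do
not affect $\langle\tau,\tau\rangle$. Put $|\tau|_+=|\tau|+\sum_vo_v$. Let $\T^+_{ex}$ be
spanned by $\bullet$ and the trees $u$ with $|u|_+>0$ whose root is free and has extended
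decoration $0$. The coactions are modified as follows.
\begin{itemize}
\item $\Delta^+_{ex}$ cuts like $\Delta^+_0$. The new root gets extended decoration $0$,
the other vertices keep theirs, and the left factor is projected onto $\T^+_{ex}$.
\item $\Delta^-_{ex}$ and $\Dexnr$ contract like $\Delta^-$ and $\Dnr$. The vertex that
replaces a subtree $\sigma$ gets extended decoration $|\sigma|_+$.
\end{itemize}
These are finite sums. Indeed, a given tree has finitely many cuts and families of subtrees,
and $\delta_w\leq n'_w$ in \eqref{eq:insertion}. Increasing $\ell$ lowers the degree of the
cut branches and raises the regularity of a contracted subtree, so $\ell$ is bounded too.

\begin{theorem}\label{thm:ex}
On $\T_{ex}$ we have
\begin{align*}
(\Id\otimes\Delta^+_{ex})\Delta^-_{ex}=m^{1,3}(\Dexnr\otimes\Delta^-_{ex})\Delta^+_{ex}.
\end{align*}
\end{theorem}

\begin{proof}
We let the extracted subtrees keep their extended decorations. Erasing these afterwards is
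an algebra morphism on the first factor, so the version with first factor in $S(\T^-)$
follows.

Let $\circ_v$ discard $o_v$ and keep all other extended decorations. Proposition
\ref{prop:assoc} still holds, because both sides discard $o_v$ and $o_w$. Then
$\Delta^+_{ex}$ is dual to $\ast_+:\T^+_{ex}\otimes\T_{ex}\to\T_{ex}$. The two negative
coactions are dual to the sums \eqref{eq:simultaneous}, restricted to the terms with
$o_{v_j}=|\sigma_j|_+$ for all $j$. This restriction involves only the pairs
$(v_j,\sigma_j)$, so the proof of \eqref{eq:dual} is unchanged.

Every term of $u\circ_v\sigma$ has degree $|u|_++|\sigma|_+-o_v$, which equals $|u|_+$ under
the restriction. So the action $\insn$ preserves the degree, and it leaves the root alone.
It therefore maps $\T^+_{ex}$ to itself, and \eqref{eq:dual} restricts to $u\in\T^+_{ex}$.
Transposing as before gives the theorem.
\end{proof}

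\section{Models}\label{sec:models}

We finish with two applications, neither of which was needed above. As in \cite{Rahm}, we
leave analytic bounds aside. We consider linear maps $\Pi_x$ from trees to distributions,
and operators $\Gamma_{xy}=(\gamma_{yx}\otimes\Id)\Delta^+_{ex}$, subject to the model
identities
\begin{align}\label{eq:model}
\Gamma_{xx}=\Id,\qquad\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz},\qquad\Pi_x\Gamma_{xy}=\Pi_y .
\end{align}
For a character $g$ of $S(\T^-)$, put $M=(g\otimes\Id)\Delta^-_{ex}$ and
$M'=(g\otimes\Id)\Dexnr$.

\begin{corollary}\label{cor:renormalised}
If $(\Pi,\Gamma)$ satisfies \eqref{eq:model}, then so does the pair $\Pi^M_x=\Pi_xM$,
$\Gamma^M_{xy}=(\gamma_{yx}M'\otimes\Id)\Delta^+_{ex}$.
\end{corollary}

\begin{proof}
Applying $g\otimes\gamma_{yx}\otimes\Id$ to Theorem \ref{thm:ex} gives
$\Gamma_{xy}M=M\Gamma^M_{xy}$. A negative tree has at least one edge, so $M-\Id$ lowers the
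number of edges and $M$ is invertible. Thus $\Gamma^M_{xy}=M^{-1}\Gamma_{xy}M$, and
\eqref{eq:model} follows.
\end{proof}

Planarly branched rough paths \cite{CEMM} correspond to $d=0$, one kernel of regularity $1$,
noises of regularity greater than $-1$, and trees whose noise edges are rightmost. Take
$\langle\tau,\tau\rangle=1$, and let $B_+$ graft onto a new root using kernel edges. An
ordered forest with vertex labels $0,\dots,m$ becomes a tree in $\U$ by turning each non-zero
label into a noise edge and applying $B_+$. Then $\ast_+$ is the planar Grossman--Larson
product. A rough path is thus a family of series $\X_{st}$ in $\U$, with constant term
$\bullet$, that satisfies Chen's identity $\X_{su}\ast_+\X_{ut}=\X_{st}$. Put
$\Gamma_{xy}=(\X_{yx}\otimes\Id)\Delta^+_0$ and
\begin{align*}
(\Pi_x\tau)(t)=
\begin{cases}
\langle\X_{xt},\tau\rangle&\text{if the root of $\tau$ is free},\\
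\frac{d}{dt}\langle\X_{xt},B_+\tau\rangle&\text{otherwise}.
\end{cases}
\end{align*}
The next statement is from \cite[Section 3]{Rahm}. For the unrenormalised pair we follow the
argument given there.

\begin{proposition}
The pair $(\Pi,\Gamma)$ and its renormalisations satisfy \eqref{eq:model}.
\end{proposition}

\begin{proof}
The operator $\Gamma_{xy}$ is the transpose of left multiplication by $\X_{yx}$. The series
$\X_{xx}$ is invertible and idempotent, hence equal to $\bullet$. Associativity and Chen's
identity now give the first two identities, and the third for trees with a free root. A cut
of $B_+\tau$ either consists of the root edge or is a cut of $\tau$, so
$\Gamma_{xy}B_+\tau=B_+\Gamma_{xy}\tau+\langle\X_{yx},B_+\tau\rangle\bullet$. Pairing with
$\X_{xt}$ and differentiating in $t$ gives the third identity for the other trees. For the
renormalisations, use Theorem \ref{thm:main} in the proof of Corollary
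\ref{cor:renormalised}. Here $M'=M$ on $\U$, since a tree with a free root is never negative.
\end{proof}

\end{document}
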